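\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\title[Large deviations in the whole phase diagram]
{The asymmetric exclusion process with open boundaries:\\ large deviations in the whole phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the asymmetric exclusion process on the positive integers with a reservoir at the origin, and on a finite interval with two reservoirs. For the totally asymmetric process on the half-line, Gonz\'alez Duhart, M\"orters and Zimmer obtained the large deviations of the particle density in part of the phase diagram. We prove a large deviation principle for the entire density profile, for every left jump rate $q\in[0,1)$, all boundary rates and every extremal stationary measure. On the interval this establishes the formula of Derrida, Lebowitz and Speer for all five parameters, including the shock region. Behind this lies a sharper result: if the boundary densities are nondegenerate, the stationary probability of every configuration agrees with that for the totally asymmetric process up to a factor which is bounded uniformly in the number of sites. The proof combines matrix products with a repulsion estimate for a random walk above an arbitrary wall.
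\end{abstract}

\maketitle

{\footnotesize {\bf MSC classification:} Primary 60F10; Secondary 60K35, 82C22.}

\section{Introduction}

A system through which a current is driven settles into a steady state that is in general not a Gibbs measure. The large deviation rate function of the density profile then serves as a substitute for the free energy~\cite{BSG}. The asymmetric simple exclusion process (ASEP) is one of the few driven models for which this function has an explicit form, predicted by Derrida, Lebowitz and Speer~\cite{DLS} from the matrix product ansatz of~\cite{DEHP}. Our aim is to prove this prediction without restriction on the boundary rates, both on the half-line and on an interval.
\medskip

In the ASEP each site holds at most one particle. Particles jump to vacant neighbouring sites, to the right at rate one and to the left at rate $q<1$. At the first site they enter at rate $\alpha$ and leave at rate $\gamma$. On a finite interval they also leave at rate $\beta$ and enter at rate $\delta$ at the last site. The process with $q=\gamma=\delta=0$ is called totally asymmetric (TASEP). The left reservoir imposes an effective density $\lambda$. A second density $\varrho$ is imposed by the right reservoir or, on the half-line, by the particles at infinity~\cite{L75}. One speaks of the \emph{fan region} if $\lambda>\varrho$ and of the \emph{shock region} if $\lambda<\varrho$.
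\medskip

Gonz\'alez Duhart, M\"orters and Zimmer~\cite{GMZ} found the rate function for the density of the semi-infinite TASEP in the fan region, using the matrix products of Grosskinsky~\cite{G}. They left open the shock region and the large deviations of the profile. Bryc and Weso{\l}owski~\cite{BW} treated the particle number for general rates in the fan region by means of Askey--Wilson processes, and also applied their method on the half-line. For the profile on an interval, Bryc and Zatitskii~\cite{BZ} settled the TASEP in both regions, and Hegde and Yang~\cite{HY} the general ASEP in the fan region.

In the shock region, an extension under Liggett's condition $\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$ is announced in~\cite{HY}. Under this condition Schmid and Yang~\cite{SY1,SY2} have compared ASEP and TASEP through the two-layer representation of Bryc~\cite{B}. They obtain moment bounds for the change of measure and sharp approximations in total variation, and point to large deviations as a further application. Their paper~\cite{SY3} gives total variation approximations in the fan region for general rates.
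\medskip

In this paper we prove the large deviation principle for the profile in all cases. For nondegenerate boundary densities we deduce it from a comparison on a much finer scale: the stationary measures of the ASEP and of the TASEP with the same $\lambda$ and $\varrho$ have a Radon--Nikodym derivative which is bounded above and below, uniformly over all configurations and system sizes. In the fan region this rests on a bound for the time that a conditioned random walk spends near a wall, uniform in the shape of the wall. The shock region is reached from the fan region in finitely many algebraic steps. We also determine all extremal stationary measures on the half-line, so that none is left out.
\medskip

Section~2 defines the model and states the results. Section~3 reduces the comparison to an estimate for matrix products, which is proved in Section~4 for the fan region and in Section~5 for the shock region. Section~6 classifies the stationary measures, and Section~7 identifies the rate function.

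\section{The ASEP with open boundaries}

\subsection{Background}

Fix $q\in[0,1)$, $\alpha>0$ and $\gamma\ge0$. The semi-infinite ASEP is the Markov process on $\{0,1\}^{\mathbb N}$ whose generator acts on local functions by
\begin{align*}
\mathcal Lf(\eta)={}&\big(\alpha(1-\eta_1)+\gamma\eta_1\big)\big(f(\eta^1)-f(\eta)\big)\\
&+\sum_{i\ge1}\big(\eta_i(1-\eta_{i+1})+q\eta_{i+1}(1-\eta_i)\big)\big(f(\eta^{i,i+1})-f(\eta)\big).
\end{align*}
Here $\eta^i$ is $\eta$ with site $i$ flipped, and $\eta^{i,i+1}$ is $\eta$ with sites $i$ and $i+1$ exchanged. For the ASEP on $\{1,\dots,n\}$ we restrict the sum to $i<n$ and flip site $n$ at rate $\beta\eta_n+\delta(1-\eta_n)$, where $\beta>0$ and $\delta\ge0$. This chain is irreducible.

Let $a\ge0\ge a'$ be the roots of
\[\alpha x^2-(1-q-\alpha+\gamma)x-\gamma=0.\]
Since $(1+a)(1+a')=(1-q)/\alpha$ and $aa'=-\gamma/\alpha$, the pair $(a,a')$ ranges over $[0,\infty)\times(-1,0]$. On the interval, define $b\ge0\ge b'>-1$ in the same way from $(\beta,\delta)$. The effective densities are
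\begin{equation}\label{dens}
\lambda=\frac1{1+a},\qquad \varrho=\frac b{1+b},
\end{equation}
so that the shock region is given by $ab>1$. For the TASEP with $\alpha,\beta\le1$ we have $\lambda=\alpha$ and $\varrho=1-\beta$.

Write $j_i=\eta_i(1-\eta_{i+1})-q\eta_{i+1}(1-\eta_i)$. Under a stationary measure $\mu$ the mean of $j_i$ does not depend on $i$ and equals the \emph{current}
\begin{equation}\label{current}
j(\mu)=\alpha-(\alpha+\gamma)\mu\{\eta_1=1\}.
\end{equation}
We denote by $\nu_u$ the Bernoulli product measure with density $u$. On the half-line, we call a density $\varrho$ \emph{admissible} if $\frac12\le\varrho\le1$ and $\varrho>1-\lambda$.

\subsection{Main results}

We first describe the measures in question.

\begin{teo}\label{class}
For each admissible $\varrho$ the semi-infinite ASEP has exactly one extremal stationary measure $\mu_\varrho$ with current $(1-q)\varrho(1-\varrho)$. If $\lambda>\frac12$ there are no further extremal stationary measures, and if $\lambda\le\frac12$ the only further one is $\nu_\lambda$.
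\end{teo}

Constructions of these measures, in varying generality, can be found in \cite{L75,G,SW,BW,Y}. For the TASEP they are the measures $\mu^\alpha_\varrho$ of \cite{L75,GMZ}. What we add is that the list is complete.

Two members of the list are elementary. The large deviations of $\nu_\lambda$ are given by Mogulskii's theorem. The measure $\mu_1$ is the reversible product measure with $\mu_1\{\eta_i=0\}/\mu_1\{\eta_i=1\}=q^{i-1}\gamma/\alpha$. Its total number of holes has all exponential moments, so every profile other than the full one has infinite rate. The remaining measures are treated together, as follows.
\begin{itemize}
\item \emph{Interval case.} $P_n$ is the stationary measure on $\{1,\dots,n\}$, with arbitrary rates.
\item \emph{Half-line case.} $P_n$ is the law of $(\eta_1,\dots,\eta_n)$ under $\mu_\varrho$, for an admissible $\varrho<1$. Here we define $b$ by \eqref{dens} and put $b'=1/b$, so that $b\ge1$ and $b>a$.
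\end{itemize}

Let $\X$ be the compact space of nondecreasing $1$-Lipschitz functions on $[0,1]$ that vanish at $0$, with the uniform norm. The \emph{profile} $f_\tau\in\X$ of $\tau\in\{0,1\}^n$ is the linear interpolation of $f_\tau(k/n)=\frac1n\sum_{i\le k}\tau_i$. For $z\in[0,1]$ and $u\in(0,1)$ put
\[H(z)=z\log z+(1-z)\log(1-z),\qquad \ell(z,u)=H(z)+z\log(1-u)+(1-z)\log u.\]

\begin{teo}\label{main}
In both cases, the profile satisfies under $P_n$ a large deviation principle in $\X$ with speed $n$ and rate function $\Phi-\log J$, given as follows.
\begin{enumerate}
\item[(a)] If $\lambda\ge\varrho$, then $J=\max_{u\in[\varrho,\lambda]}u(1-u)$ and
\[\Phi(f)=\sup_F\int_0^1\ell\big(f'(x),F(x)\big)\,dx,\]
where $F$ ranges over the nonincreasing functions $[0,1]\to[\varrho,\lambda]\cap(0,1)$.
\item[(b)] If $\lambda<\varrho$, then $J=\min_{u\in[\lambda,\varrho]}u(1-u)$ and
\[\Phi(f)=\min_{0\le y\le1}\Big\{\int_0^y\ell\big(f'(x),\lambda\big)\,dx+\int_y^1\ell\big(f'(x),\varrho\big)\,dx\Big\}.\]
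\end{enumerate}
\end{teo}

This is the functional of~\cite{DLS}. On the interval, part~(a) is the theorem of~\cite{HY}, and the TASEP is due to~\cite{BZ}. In the half-line case we always have $J=\varrho(1-\varrho)$.

\begin{cor}\label{density}
Let $z_-=1-\max\{\lambda,\varrho\}$ and $z_+=1-\min\{\lambda,\varrho\}$. In both cases the density $\frac1n\sum_{i\le n}\tau_i$ satisfies a large deviation principle with convex rate function
\[I(z)=-\log J+\begin{cases}
\ell(z,\lambda)&\text{if }z<z_-,\\
2H(z)&\text{if }z_-\le z\le z_+\text{ and }\lambda\ge\varrho,\\
z\log\big((1-\lambda)(1-\varrho)\big)+(1-z)\log(\lambda\varrho)&\text{if }z_-\le z\le z_+\text{ and }\lambda<\varrho,\\
\ell(z,\varrho)&\text{if }z>z_+.
\end{cases}\]
\end{cor}

For the semi-infinite TASEP with $\lambda>\varrho$ we recover \cite[Theorem~2.2(b),(c)]{GMZ}. In the shock region, left open there, the middle piece is affine. A density in this range is produced by a shock at a macroscopic distance from the source, with density $1-\varrho$ to its left and $1-\lambda$ to its right. The limiting cumulant generating function then has a corner, so the G\"artner--Ellis theorem cannot give the lower bound.
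\medskip

To state the comparison, let $P_n^\circ$ be the counterpart of $P_n$ for the TASEP with $\alpha=\lambda$ and, on the interval, $\beta=1-\varrho$. On the half-line we keep the same $\varrho$. Let $B_{n,y}$ be the product measure on $\{0,1\}^n$ with density $\lambda$ on the first $y$ sites and $\varrho$ on the others.

\begin{teo}\label{comp}
Suppose $\lambda<1$ and $\varrho>0$. In both cases there is a constant $K$ such that
\[K^{-1}P_n^\circ(\tau)\le P_n(\tau)\le K\,P^\circ_n(\tau)\qquad\text{for all }n\ge1\text{ and }\tau\in\{0,1\}^n.\]
If $\lambda<\varrho$, the same holds with $P^\circ_n$ replaced by $\sum_{y=0}^nr^yB_{n,y}\big/\sum_{y=0}^nr^y$, where $r=\frac{\varrho(1-\varrho)}{\lambda(1-\lambda)}$.
\end{teo}

Hence every estimate for the TASEP that holds up to constants carries over to the ASEP, however rare or microscopic the event. The hypothesis $\lambda<1$ holds unless $\gamma=0$ and $\alpha\ge1-q$, and it cannot be dropped. Indeed, if $\gamma=0$ and $\alpha>1-q$, the empty configuration on the half-line has $P_n(0^n)=((1-q)J/\alpha)^n$ but $P^\circ_n(0^n)=J^n$, by \eqref{relb} below. Theorem~\ref{main} covers these parameters as well.

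\section{Matrix product ansatz}

We identify a word $\tau\in\{0,1\}^n$ with the monomial $\prod_i(\tau_iD+(1-\tau_i)E)$ in two noncommuting variables, write $\emptyset$ for the empty word, and put $d=D-1$ and $e=E-1$. A \emph{weight function} with parameters $(a,a',b,b')$ is a linear functional $\psi$ on the polynomials in $D,E$ such that, for all polynomials $X$ and $Y$,
\begin{subequations}\label{rel}
\begin{align}
\psi\big(X(de-qed)Y\big)&=(1-q)\psi(XY),\label{rela}\\
\psi\big((e+aa'd)X\big)&=(a+a')\psi(X),\label{relb}\\
\psi\big(X(d+bb'e)\big)&=(b+b')\psi(X).\label{relc}
\end{align}
\end{subequations}
The next lemma is the ansatz of \cite{DEHP,G,SW}. We recall the proof because our weight functions may be negative on short words.

\begin{lem}\label{mpa}
Let $\psi$ be a weight function.
\begin{enumerate}
\item[(a)] In the interval case, the restriction of $\psi$ to $\{0,1\}^n$ is a real multiple of $P_n$.
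\item[(b)] Let $b'=1/b$ and $J=b/(1+b)^2$, and suppose $\psi$ is positive on all words. Then the numbers $J^n\psi(\tau)/\psi(\emptyset)$ are the cylinder probabilities of a stationary measure on the half-line. Its current is $(1-q)J$, and $j_i,j_k$ are uncorrelated if $|i-k|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The relations say that $DE-qED=(1-q)(D+E)$ inside a word, and that $\alpha E-\gamma D=1-q$ at its left end. At the right end they say $\beta D-\delta E=1-q$ in~(a), and $D+E=J^{-1}$ in~(b). Let $t_i$ be $(1-q)(2\tau_i-1)$ times the weight of $\tau$ with its $i$th letter deleted. In~(a), the net flow of weight into $\tau$ is $t_1$ through the left reservoir, $t_{i+1}-t_i$ through the bond $(i,i+1)$, and $-t_n$ through the right reservoir. These terms sum to zero.

In~(b), the relation at the right end gives consistency. The flows are the same up to the factor $J^n/\psi(\emptyset)$, the last one now coming from the bond $(n,n+1)$. Finally, $j_i$ corresponds to a factor $DE-qED$, and replacing it by $(1-q)(D+E)$ gives $\E j_i=(1-q)J$ and $\E j_ij_k=(1-q)^2J^2$.
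\end{proof}

We show in Section~6 that the measure in (b) is $\mu_\varrho$ in the half-line case. Until then we work with weight functions only. We write $\lesssim$ and $\asymp$ for bounds up to positive constants that depend on the parameters, but not on the word or its length. Subwords are denoted $\tau_{\le y}$, $\tau_{>y}$ and so on, and $0^0=1$.
\medskip

For $u>0$ let
\[w_u(\tau)=\prod_{i=1}^n(1+u)u^{-\tau_i}=\sum_{\xi\in\{0,1\}^n}\prod_{i=1}^nu^{\xi_i-\tau_i}.\]
This is proportional to the product measure with density $1/(1+u)$. Let $\Omega(\tau)$ be the set of paths $h=(h_0,\dots,h_n)$ of nonnegative integers such that
\[\xi_i:=\tau_i-h_i+h_{i-1}\in\{0,1\}\qquad\text{for }1\le i\le n.\]
With $S_k=\sum_{i\le k}(\tau_i-\xi_i)$ for $0\le k\le n$, define
\begin{equation}\label{g}
g_{a,b}(\tau)=\sum_{h\in\Omega(\tau),\ \min h=0}a^{h_0}b^{h_n}=\sum_{\xi\in\{0,1\}^n}a^{-\min S}\,b^{S_n-\min S}.
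\end{equation}
These are the TASEP weights of~\cite{BZ}. They are positive and nondecreasing in $a$, and satisfy $g_{1/b,b}=w_{1/b}$ and $g_{a,b}(1^n)=(1+b)^n$.

Put $\hat g=g_{a,b}$, except in the half-line case with $b=1$. There $a<1$, and we put $\hat g(\tau)=\sum_{h\in\Omega(\tau)}a^{h_0}(h_n+1)$. Summing over the minimum of the path shows that always
\begin{equation}\label{ghat}
g_{a,b}(\tau)\le\hat g(\tau)\lesssim(n+1)\,g_{a,b}(\tau).
\end{equation}

\begin{prop}\label{key}
Let $a,b>0$. In both cases there is a weight function $\psi$ with $\psi(\tau)\asymp\hat g(\tau)$ for all sufficiently long words. In the half-line case $\psi$ is positive on all words.
\end{prop}

The point is that $\hat g$ depends on $a$ and $b$ only. If $ab=1$ we can take $\psi=w_a$, which corresponds to the scalars $d=1/a$ and $e=a$. The next two sections deal with $ab<1$ and $ab>1$.

\section{Fan region: Repulsion from a rough wall}

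\subsection{Weighted paths}

Let $ab<1$, allowing $a=0$ or $b=0$ for the moment. Put $\bar b=b'$ in the interval case and $\bar b=0$ in the half-line case. Following Enaud and Derrida~\cite{ED}, see also~\cite{HY}, consider the bidiagonal matrices with entries
\[D_{k,k}=1+\bar bq^k,\quad D_{k,k+1}=1-q^{k+1},\quad E_{k,k}=1+a'q^k,\quad E_{k+1,k}=1-a'\bar bq^k\qquad(k\ge0),\]
and the row vector $W_k=a^k$. Multiplying out gives $de-qed=1-q$ and $W(e+aa'd)=(a+a')W$. With $(x;q)_k=\prod_{0\le i<k}(1-xq^i)$, define a column vector by
\[V_k=b^k\frac{(a'b';q)_k}{(q;q)_k}\quad\text{(interval)},\qquad
\sum_{k\ge0}V_kt^k=\frac{(a't;q)_\infty}{(bt;q)_\infty(t/b;q)_\infty}\quad\text{(half-line)}.\]
Then $(d+bb'e)V=(b+b')V$. On the interval this is again a direct multiplication. On the half-line it is the identity $(1-bt)(1-t/b)V(t)=(1-a't)V(qt)$ for the generating function.

Let $v_k=b^k$ on the interval and $v_k=\sum_{i=0}^kb^{k-2i}$ on the half-line. In both cases
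\begin{equation}\label{v}
v_{k+1}\ge bv_k\qquad\text{and}\qquad V_k\asymp v_k.
\end{equation}
To see the second claim on the half-line, note that $V$ is the convolution of $v$ with the coefficients of $(a't;q)_\infty/((qbt;q)_\infty(qt/b;q)_\infty)$. These are nonnegative and start with~$1$, their series converges at $t=1/b$, and $v_{k-i}\le b^{-i}v_k$.

As $ab<1$, the products $\psi(X)=WXV$ converge. They define a weight function, which is positive on all words and given by
\begin{equation}\label{paths}
\psi(\tau)=\sum_{h\in\Omega(\tau)}a^{h_0}V_{h_n}\prod_{i=1}^n\omega_i .
\end{equation}
Here $\omega_i$ is the $(h_{i-1},h_i)$ entry of $D$ if $\tau_i=1$, and of $E$ if $\tau_i=0$. With $\omega_*=\min\{1-q,1+a',1+\bar b,1-a'\bar b\}>0$ we have
\begin{equation}\label{omega}
\omega_*\le\omega_i\le1\qquad\text{and}\qquad1-\omega_i\le q^{\min\{h_{i-1},h_i\}}.
\end{equation}
So the factors $\omega_i$ matter only when the path is close to zero.

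\subsection{The repulsion estimate}

One may think of $h$ as the distance between a walk with steps $\xi_i$ and a wall with steps $\tau_i$. The following bound holds for every wall.

\begin{prop}\label{repulsion}
Let $a,b>0$ and let $(v_k)$ be a positive sequence with $v_{k+1}\ge bv_k$. Suppose $\prob$ is a probability measure on $\Omega(\tau)$ proportional to $a^{h_0}v_{h_n}$. Then
\[\sum_{i=0}^n\E\big[(1+h_i)^{-4}\big]\le2+(8/c_0)^4,\qquad\text{where }c_0=\frac{ab}{(1+a)(1+b)}.\]
\end{prop}

\begin{proof}
Under $\prob$ the path is a Markov chain, and every state $k\ge0$ has positive probability at every time. For $1\le i\le n-1$ and $k\ge0$ put
\[p_i(k)=\prob\{h_i=k\},\quad s_i^-(k)=\prob\{\xi_i=1\mid h_i=k\},\quad s_i^+(k)=\prob\{\xi_{i+1}=1\mid h_i=k\},\]
and $\Delta_i=s^-_i-s^+_i$. Further, let
\[A_i(k)=\prob\{h_i=k,\ \xi_i=1,\ \xi_{i+1}=0\}=p_i(k)\,s_i^-(k)\big(1-s_i^+(k)\big).\]
Sums over $i$ below run from $1$ to $n-1$, and sums over $k$ from $0$ to $\infty$.
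\smallskip

\emph{Step 1: Exchanging two steps.} Raising $h_0,\dots,h_{i-1}$ by one turns $\xi_i=0$ into $\xi_i=1$ and multiplies the weight by $a$. Raising $h_{i+1},\dots,h_n$ by one turns $\xi_{i+1}=1$ into $\xi_{i+1}=0$ and multiplies the weight by at least $b$. Hence $s_i^-\ge a/(1+a)$ and $1-s_i^+\ge b/(1+b)$, so that
\begin{equation}\label{Ap}
c_0\,p_i(k)\le A_i(k)\le p_i(k).
\end{equation}
Replacing $(\xi_i,\xi_{i+1})=(1,0)$ by $(0,1)$ raises $h_i$ by one and changes no other height. It therefore preserves the weight, and
\begin{equation}\label{swap}
\prob\{h_i=k,\ \xi_i=0,\ \xi_{i+1}=1\}=A_i(k-1)
\end{equation}
for $k\ge1$. We define $A_i(-1)$ by \eqref{swap} with $k=0$. Then
\begin{equation}\label{grad}
A_i(k)-A_i(k-1)=p_i(k)\Delta_i(k)\qquad(k\ge0).
\end{equation}
Summing over $k$ gives $A_i(-1)=\E\xi_{i+1}-\E\xi_i$, and hence
\begin{equation}\label{contacts}
\sum_iA_i(-1)\le1.
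\end{equation}

\emph{Step 2: Two submartingales.} Let $\mathcal F_i=\sigma(h_0,\dots,h_i)$ and $M_i=\E[\xi_{i+1}\mid\mathcal F_i]$, so that $M_i=s_i^+(h_i)$. The exchange in Step~1 shows that $\E[\xi_{i+1}-\xi_i\mid\mathcal F_{i-1}]\ge0$. Thus $M$ is a submartingale with values in $[0,1]$, and
\[\sum_i\E\Var(M_i\mid\mathcal F_{i-1})\le\sum_i\big(\E M_i^2-\E M_{i-1}^2\big)\le1.\]
On the event $\{h_{i-1}=k+1-\tau_i\}$ the height $h_i$ is $k$ or $k+1$. The two parts of this event are $\{h_i=k,\ \xi_i=1\}$ and $\{h_i=k+1,\ \xi_i=0\}$. Their probabilities $x$ and $y$ are both at least $A_i(k)$, by \eqref{swap}. The event contributes $\frac{xy}{x+y}(s_i^+(k+1)-s_i^+(k))^2$ to the $i$th expected variance, and $\frac{xy}{x+y}\ge\frac12A_i(k)$. Therefore
\[\sum_{i,k}A_i(k)\big(s_i^+(k+1)-s_i^+(k)\big)^2\le2.\]
In reversed time, $1-s_i^-(h_i)=\E[1-\xi_i\mid h_i,\dots,h_n]$ is a submartingale for the same reason. The event $\{h_{i+1}=k+\tau_{i+1}\}$ splits into $\{h_i=k,\ \xi_{i+1}=0\}$ and $\{h_i=k+1,\ \xi_{i+1}=1\}$, each of probability at least $A_i(k)$. So the same bound holds for $s^-$, and together
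\begin{equation}\label{energy}
\sum_{i,k}A_i(k)\big(\Delta_i(k+1)-\Delta_i(k)\big)^2\le8.
\end{equation}

\emph{Step 3: Summation by parts.} By \eqref{grad}, every bounded function $\phi$ satisfies
\begin{equation}\label{parts}
\sum_kp_i(k)\Delta_i(k)\phi(k)=\sum_kA_i(k)\big(\phi(k)-\phi(k+1)\big)-A_i(-1)\phi(0).
\end{equation}
Let $\Delta_i^+$ be the positive part of $\Delta_i$, and $Q=\sum_{i,k}p_i(k)\Delta_i^+(k)^4\le n$. Take $\phi=(\Delta_i^+)^3$ and use $x^3-y^3\le3x^2(x-y)$ for $x,y\ge0$. With Cauchy--Schwarz, \eqref{Ap} and \eqref{energy} we get
\[Q\le3\sum_{i,k}A_i(k)\Delta_i^+(k)^2\,\big|\Delta_i(k+1)-\Delta_i(k)\big|\le3\sqrt{8Q},\]
and so $Q\le72$. (This is a discrete form of the familiar bound of $\int p\,((\log p)')^4$ by $9\int p\,((\log p)'')^2$.)

Next take $\phi(k)=(k+1)^{-3}$, for which $\phi(k)-\phi(k+1)\ge\frac12(k+1)^{-4}$. Let $T=\sum_{i,k}p_i(k)(k+1)^{-4}$. By \eqref{parts}, \eqref{Ap}, \eqref{contacts} and H\"older's inequality,
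\[\frac{c_0}2\,T\le1+\sum_{i,k}p_i(k)\Delta_i^+(k)(k+1)^{-3}\le1+Q^{1/4}T^{3/4}\le1+3T^{3/4}.\]
Hence $T\le(8/c_0)^4$. The times $i=0$ and $i=n$ add at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $ab<1$]
Let $Z(\tau)=\sum_{h\in\Omega(\tau)}a^{h_0}v_{h_n}$. By \eqref{v} and \eqref{paths} we have $\psi(\tau)\asymp Z(\tau)\,\E\prod_i\omega_i$, with $\E$ as in Proposition~\ref{repulsion}. By \eqref{omega},
\[0\le-\log\omega_i\le(1-\omega_i)/\omega_*\lesssim(1+h_{i-1})^{-4}+(1+h_i)^{-4}.\]
Proposition~\ref{repulsion} and Jensen's inequality now give $\E\prod_i\omega_i\asymp1$. In the half-line case with $b=1$ we have $Z=\hat g$. Otherwise $v_k\asymp b^k$, and summing over the minimum of the path gives $Z\asymp g_{a,b}/(1-ab)$.
\end{proof}

\section{Shock region: An algebraic approach}

Now let $ab>1$, so that the series \eqref{paths} diverges. In the half-line case this forces $b>1$, and hence $\hat g=g_{a,b}$ throughout this section. We first compare $g_{a,b}$ with a sum over the position of a single shock,
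\[G_{a,b}(\tau)=\sum_{y=0}^nG_y,\qquad G_y=w_a(\tau_{\le y})\,w_{1/b}(\tau_{>y}).\]

\begin{lem}\label{shock}
Let $ab>1$ and $0\le\tilde a<a$. Then
\begin{enumerate}
\item[(i)] $g_{a,b}\le G_{a,b}\lesssim g_{a,b}$;
\item[(ii)] $\sum_{y=0}^nw_a(\tau_{\le y})\,g_{\tilde a,b}(\tau_{>y})\lesssim g_{a,b}(\tau)$;
\item[(iii)] $g_{a,b}(\tau)\le w_a(\tau)+b\sum_{y\colon\tau_y=1}w_a(\tau_{<y})\,g_{0,b}(\tau_{>y})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X_y=a^{-S_y}b^{S_n-S_y}$. Then $\sum_\xi X_y=G_y$, and $g_{a,b}=\sum_\xi\max_yX_y$ because $ab>1$. In particular $g_{a,b}\le G_{a,b}$.

For $0<t<1$ let $u=a^tb^{t-1}$. On single letters $w_u=\theta\,w_a^t\,w_{1/b}^{1-t}$, where
\[\theta=\frac{1+u}{(1+a)^t(1+1/b)^{1-t}}<1\]
by H\"older's inequality. Consequently
\begin{equation}\label{two}
\sum_{y\le s}w_a(\tau_{\le y})\,w_u(\tau_{y+1}\cdots\tau_s)\,w_{1/b}(\tau_{>s})=\sum_{y\le s}\theta^{s-y}G_y^{1-t}G_s^t\le\frac{G_{a,b}}{1-\theta},
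\end{equation}
using $G_y^{1-t}G_s^t\le(1-t)G_y+tG_s$. For $t=\frac12$ the summand on the left is $\sum_\xi\sqrt{X_yX_s}$. By Cauchy--Schwarz,
\[G_{a,b}^2\le\Big(\sum_\xi\max_y\sqrt{X_y}\,\sum_s\sqrt{X_s}\Big)^2\le g_{a,b}\sum_\xi\Big(\sum_s\sqrt{X_s}\Big)^2\le\frac{2\,g_{a,b}\,G_{a,b}}{1-\theta},\]
which proves (i). For (ii), choose $u\in(1/b,a)$ with $u\ge\tilde a$. Then $g_{\tilde a,b}\le g_{u,b}\le G_{u,b}$, and the claim follows from \eqref{two} and~(i).

For (iii), split the sum over $\xi$ according to the last minimiser $s$ of $S$. The terms with $s=n$ contribute at most $w_a(\tau)$. Otherwise $y=s+1$ satisfies $\tau_y=1$, $\xi_y=0$ and $S_k\ge S_y$ for $k\ge y$, and $X_s=a^{-S_{y-1}}\cdot b\cdot b^{S_n-S_y}$. Summing over the steps before and after $y$ gives the bound.
\end{proof}

The next lemma passes from the parameter $qa$ to $a$. It is modelled on the finite-dimensional representations of Mallick and Sandow~\cite{MS} and the associated mixtures of shock measures~\cite{NS}, which exist when $abq^k=1$. No such relation is needed here.

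\begin{lem}\label{step}
Let $a>0$, $ab\ne1$ and $ab'\ne1$, and let $\tilde\psi$ be a weight function with parameters $(qa,a',b,b')$. Put $\kappa(1)=1$ and $\kappa(0)=-aa'$. Define $\psi$ on words by
\[\psi(\emptyset)=\frac{a(1-aa'bb')}{(ab-1)(1-ab')}\,\tilde\psi(\emptyset),\qquad\psi(x\sigma)=w_a(x)\psi(\sigma)+\kappa(x)\tilde\psi(\sigma)\quad(x\in\{0,1\}).\]
Then $\psi$ is a weight function with parameters $(a,a',b,b')$.
\end{lem}

\begin{proof}
The recursion reads
\[\psi(dX)=a^{-1}\psi(X)+\tilde\psi(X),\qquad\psi(eX)=a\psi(X)-aa'\tilde\psi(X),\]
which gives \eqref{relb} at once. Applying it twice yields
\[\psi\big((de-qed)Y\big)=(1-q)\psi(Y)+\tilde\psi\big((e+qaa'd)Y\big)-(qa+a')\tilde\psi(Y)=(1-q)\psi(Y).\]
Moreover,
\[\psi(d+bb'e)=(a^{-1}+abb')\psi(\emptyset)+(1-aa'bb')\tilde\psi(\emptyset)=(b+b')\psi(\emptyset),\]
because $b+b'-a^{-1}-abb'=(ab-1)(1-ab')/a$. Thus \eqref{rela} and \eqref{relc} hold for $X=\emptyset$. As $\tilde\psi$ satisfies these two relations, they follow for all words $X$ by induction on the length.
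\end{proof}

Iterating the recursion gives, for $0\le m\le n$,
\begin{equation}\label{unroll}
\psi(\tau)=w_a(\tau_{\le m})\,\psi(\tau_{>m})+\sum_{y=1}^mw_a(\tau_{<y})\,\kappa(\tau_y)\,\tilde\psi(\tau_{>y}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key} for $ab>1$]
Note that $ab'<1$ in both cases. Suppose first that there is a weight function $\tilde\psi$ with parameters $(qa,a',b,b')$, positive on all words in the half-line case, such that
\begin{equation}\label{hyp}
|\tilde\psi|\lesssim g_{qa,b}\ \text{ on all words},\qquad\tilde\psi\gtrsim g_{0,b}\ \text{ on all sufficiently long words}.
\end{equation}
We show that the function $\psi$ of Lemma~\ref{step} has the required properties. The bound $|\psi|\lesssim g_{a,b}$ follows from \eqref{unroll} with $m=n$ and Lemma~\ref{shock}(ii).

In the half-line case $\psi(\emptyset)>0$, so $\psi$ is positive on all words. In the interval case, apply \eqref{unroll} to $\tau=1^n$ with $m=n$. The term $y=1$ is at least of order $(1+b)^n$. Negative terms come only from words of bounded length and are $O((1+1/a)^n)$. Since $1/a<b$, we get $\psi(1^n)>0$ for large $n$. By Lemma~\ref{mpa}(a), $\psi$ is then positive on all words of that length.

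Fix $n_0$ such that $\psi>0$ on words of length $n_0$ and the lower bound in \eqref{hyp} holds from length $n_0$ on. For $n\ge n_0$ and $m=n-n_0$ all terms in \eqref{unroll} are nonnegative, and
\[\psi(\tau)\gtrsim w_a(\tau)+\sum_{y\le m\colon\tau_y=1}w_a(\tau_{<y})\,g_{0,b}(\tau_{>y}).\]
The missing terms with $y>m$ add up to $O(w_a(\tau))$. So $\psi\gtrsim g_{a,b}$ by Lemma~\ref{shock}(iii).
\smallskip

If $q>0$ we now use induction on the least $k$ with $abq^k\le1$. The case $k=0$ has been proved. In the induction step the proposition for $qa$ supplies \eqref{hyp}, as $g_{qa,b}\ge g_{0,b}$.

If $q=0$, we take for $\tilde\psi$ the function \eqref{paths} with $a$ replaced by $0$. It is positive and satisfies the upper bound in \eqref{hyp}. If $a'=\bar b=0$, all $\omega_i$ equal one and the lower bound holds too. Otherwise we may assume $a'<0$. Indeed, on the interval, reversing words and exchanging the two letters swaps $(a,a')$ with $(b,b')$ in \eqref{rel} and \eqref{g}. Paths that start with an up-step and then stay positive have all $\omega_i=1$, so $\tilde\psi(1\sigma)\gtrsim g_{0,b}(\sigma)$. This suffices for the positivity argument above. Since now $\kappa(0)>0$ as well, we may keep in \eqref{unroll} all terms with $\tau_{y+1}=1$, and obtain for long words
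\[\psi(\tau)\gtrsim w_a(\tau)+\sum_{s\ge2\colon\tau_s=1}w_a(\tau_{<s})\,g_{0,b}(\tau_{>s})\gtrsim g_{a,b}(\tau_{>1})\gtrsim g_{a,b}(\tau).\]
The second inequality is Lemma~\ref{shock}(iii). The last follows from Lemma~\ref{shock}(i) and $G_{a,b}(\tau)=w_{1/b}(\tau)+w_a(\tau_1)G_{a,b}(\tau_{>1})$.
\end{proof}

\section{Stationary measures: A coupling approach}

We adapt to the half-line the counting of sign changes that Liggett~\cite{L76} used on $\mathbb Z$. In the basic coupling, two semi-infinite processes $\eta$ and $\zeta$ share their Poisson clocks: one for each direction across each bond, one that fills site~$1$, and one that empties it. A \emph{discrepancy} is a site with $\eta_i\neq\zeta_i$, and its sign is $\eta_i-\zeta_i$. Discrepancies are never created and do not pass each other. They disappear singly at site~$1$, or by annihilation of two neighbours of opposite sign.

For each $m$ there is an event of positive probability, depending only on the clocks during the time interval $[0,1]$, on which the bond $(m,m+1)$ is silent and injections and right jumps fill the sites $1,\dots,m$ from any initial state. We call it the \emph{filling event}.

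\begin{lem}\label{order}
Every stationary measure of the coupled process is concentrated on the set $\{\eta\le\zeta\}\cup\{\eta\ge\zeta\}$.
\end{lem}

\begin{proof}
Run the stationary coupled process during $[0,1]$. Discrepancies enter $\{1,\dots,n\}$ at rate at most $2$. So the expected number of annihilations in this set is at most $1$, for every $n$.

Fix $L$, and suppose that the window $\{x,\dots,x+L\}$ initially contains discrepancies of both signs. With probability at least some $p_L>0$, no clock connects the window to the outside, and right jumps push all its particles to its right end in both configurations. The configurations are then ordered in the window, so an annihilation has occurred there. Each bond lies in at most $L$ windows. Hence the expected number of windows containing both signs is at most $L/p_L$.

Let $N_n$ be the number of sign changes in the sequence of discrepancies in $\{1,\dots,n\}$. The above gives $\E N_n\le L/p_L+n/L$ for all $L$. Thus $\E N_n=o(n)$ and
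\begin{equation}\label{liminf}
\liminf_{n\to\infty}\E[N_{n+1}-N_n]=0.
\end{equation}
The variable $N_n$ increases only when a discrepancy enters from site $n+1$. It then increases by one, and $N_{n+1}-N_n=1$ just before. By stationarity,
\[\E\big(N_n(0)-N_n(1)\big)^+=\E\big(N_n(1)-N_n(0)\big)^+\le2\,\E[N_{n+1}-N_n].\]
Now let $n>m$. Suppose $N_m(0)\ge1$, the filling event for $m$ occurs, and the bond $(n,n+1)$ is silent. Then all discrepancies in $\{1,\dots,m\}$ disappear, while the number of sign changes in $\{m+1,\dots,n\}$ does not grow. So $N_n(1)\le N_n(0)-1$. The left side above is therefore at least $c_m\prob\{N_m\ge1\}$, with $c_m>0$ independent of $n$. By \eqref{liminf}, $N_m=0$ almost surely for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\mu$ and $\mu'$ be extremal stationary measures. Taking a limit point of time averages gives a stationary coupling of them. By Lemma~\ref{order} it charges one of the absorbing sets $\{\eta\le\zeta\}$ and $\{\eta\ge\zeta\}$, say the first. Conditioned on this set the coupling remains stationary, and by extremality its marginals are still $\mu$ and $\mu'$. Hence $\mu$ is stochastically smaller than $\mu'$, and $j(\mu)\ge j(\mu')$ by \eqref{current}.

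If the currents are equal, there is almost surely no discrepancy at site~$1$, so none is ever removed there. In an ordered coupling, however, the filling event removes every discrepancy in $\{1,\dots,m\}$ at site~$1$. So there are no discrepancies, and $\mu=\mu'$. We have shown that extremal measures are determined by their current, and that a larger current means a smaller measure.

It follows that a stationary measure is extremal if $\frac1n\sum_{i\le n}j_i$ converges in probability to a constant. Indeed, by Choquet's theorem it is a mixture of extremal measures, and almost all of these must have this constant as their current.

For admissible $\varrho<1$, a weight function that is positive on all words is given by Proposition~\ref{key}, or by \eqref{paths} if $a=0$. Lemma~\ref{mpa}(b) turns it into a stationary measure with current $(1-q)\varrho(1-\varrho)$. The variance of $\frac1n\sum_{i\le n}j_i$ is $O(1/n)$, so this measure is extremal. The same argument applies to the product measure $\mu_1$. If $\lambda\le\frac12$ it also applies to $\nu_\lambda$, which corresponds to $\psi=w_a$ and $b=a$.

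It remains to exclude other currents. For a stationary $\mu$, any limit point of the averages of its spatial shifts is a translation invariant stationary measure of the ASEP on $\mathbb Z$. Every such measure is a mixture $\int\nu_u\,m(du)$, see \cite[Theorem~VIII.3.9(a)]{L85}. Thus
\[j(\mu)=(1-q)\int u(1-u)\,m(du)\in\big[0,\tfrac{1-q}4\big].\]
If $\lambda>\frac12$, all these values are taken by the measures $\mu_\varrho$. If $\lambda\le\frac12$, our list covers the currents from $0$ to $j(\nu_\lambda)=(1-q)\lambda(1-\lambda)$. An extremal $\mu$ with a larger current would be stochastically smaller than $\nu_\lambda$. Then $m$ would be supported on $[0,\lambda]$, forcing $j(\mu)\le j(\nu_\lambda)$, a contradiction.
\end{proof}

Liggett's measures $\mu^\alpha_\varrho$ converge to $\nu_\varrho$ under spatial shifts~\cite{L75}. They therefore satisfy the extremality criterion in this proof and coincide with $\mu_\varrho$.

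\begin{proof}[Proof of Theorem~\ref{comp}]
The hypothesis means $a,b>0$. By Lemma~\ref{mpa} and the preceding proof, $P_n$ is for large $n$ the normalised restriction to $\{0,1\}^n$ of the function $\psi$ in Proposition~\ref{key}. Hence
\begin{equation}\label{Pg}
P_n(\tau)\asymp\hat g(\tau)\Big/\sum_{\sigma\in\{0,1\}^n}\hat g(\sigma).
\end{equation}
The finitely many remaining $n$ only affect the constants, since $P_n>0$. The same estimate holds for $P_n^\circ$, which has the same $a$ and $b$. The last claim follows from Lemma~\ref{shock}(i), because $G_y=(\varrho(1-\varrho))^{-n}\,r^y\,B_{n,y}(\tau)$.
\end{proof}

\section{The rate function}

Let $\psi$ be the weight function of Proposition~\ref{key} if $ab>0$, and the one in \eqref{paths} if $ab=0$. For large $n$ define a finite measure on $\X$ by $m_n(B)=\sum_{\tau\in\{0,1\}^n\colon f_\tau\in B}\psi(\tau)$.

\begin{prop}\label{unnorm}
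The measures $m_n$ satisfy the large deviation upper and lower bounds with the lower semicontinuous function $\Phi$ of Theorem~\ref{main}.
\end{prop}

\begin{proof}
\emph{The case $ab>0$.} By Proposition~\ref{key} and \eqref{ghat} we may replace $\psi$ by $g_{a,b}$, and then argue as in~\cite{BZ}. The summand in \eqref{g} equals $\exp(-n\Gamma(f_\tau-f_\xi))$, where
\[\Gamma(\varphi)=\log(ab)\min_x\varphi(x)-\varphi(1)\log b\]
is continuous. Mogulskii's theorem, Varadhan's lemma and the contraction principle~\cite{DZ} give the large deviation bounds with the function
\[\int_0^1H(f')+\min_{\varphi\in\X}\Big\{\int_0^1H(\varphi')+\Gamma(f-\varphi)\Big\}.\]
For a probability measure $\pi$ on $[0,1]$ put $u_\pi(x)=b^{-1}(ab)^{\pi([x,1])}$ and
\[\Gamma_\pi(\varphi)=\log(ab)\int\varphi\,d\pi-\varphi(1)\log b=\int_0^1\varphi'\log u_\pi .\]
Since $\min_z\{H(z)-z\log u\}=-\log(1+u)$, we have
\[\int_0^1H(f')+\min_{\varphi\in\X}\Big\{\int_0^1H(\varphi')+\Gamma_\pi(f-\varphi)\Big\}=\int_0^1\ell(f',F_\pi),\qquad F_\pi=\frac1{1+u_\pi}.\]
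If $ab>1$, then $\Gamma$ is the minimum of $\Gamma_\pi$ over point masses. For the point mass at $y$, the function $F_\pi$ is $\lambda$ up to $y$ and $\varrho$ afterwards, and we obtain~(b).

If $ab\le1$, then $\Gamma=\max_\pi\Gamma_\pi$. The expression in braces is convex and lower semicontinuous in $\varphi$, and affine and continuous in $\pi$, and both variables range over compact convex sets. So the minimax theorem allows us to exchange $\min_\varphi$ and $\max_\pi$. Up to null sets, the $F_\pi$ are exactly the nonincreasing functions with values in $[\varrho,\lambda]$. This gives~(a).
\smallskip

\emph{The case $ab=0$.} Replace whichever of $a,b$ vanishes by a small $\varepsilon>0$, keeping $q$, $a'$ and $b'$ fixed. This does not change the matrices in Section~4. We obtain $\psi_\varepsilon\ge\psi$, to which the first case applies, and $\Phi_\varepsilon\uparrow\Phi\le0$ as $\varepsilon\downarrow0$. So $\Phi$ is lower semicontinuous, and $\inf_B\Phi_\varepsilon\uparrow\inf_B\Phi$ for closed $B$ by compactness. The upper bound follows.

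For the lower bound fix a small $\theta>0$ and let $k=\lfloor\theta n\rfloor$. Given $\tau$, form $\hat\tau$ by prepending $1^k$ if $a=0$ and appending $0^k$ if $b=0$. We take $\tau$ of the length $n'\in\{n-k,n-2k\}$ for which $\hat\tau$ has length $n$. Then $\|f_{\hat\tau}-f_\tau\|=O(\theta)$.

Call $h\in\Omega(\tau)$ bad if $a=0$ and $h_0>k$, or if $b=0$ and $h_{n'}>k$. Any other path extends to a path in $\Omega(\hat\tau)$ that starts at zero if $a=0$ and ends at zero if $b=0$. By \eqref{paths} and \eqref{omega},
\[\psi(\hat\tau)\gtrsim\omega_*^{2k}\big(\psi_\varepsilon(\tau)-R(\tau)\big),\]
where $R(\tau)$ is the contribution of the bad paths to $\psi_\varepsilon(\tau)$. The boundary weights grow at most exponentially, and $|h_0-h_{n'}|\le n$. Hence $\sum_\tau R(\tau)\le C^n\varepsilon^k$ for all small $\varepsilon$, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C\varepsilon^\theta<1$. As $\Phi_\varepsilon\le0$, the bad paths are then negligible compared with the lower bound for $\psi_\varepsilon$. For every open ball $B$ centred at $f$ and all small $\theta$, we obtain
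\[\liminf_{n\to\infty}\tfrac1n\log m_n(B)\ge-(1-2\theta)\Phi_\varepsilon(f)+2\theta\log\omega_*\ge-(1-2\theta)\Phi(f)+2\theta\log\omega_*.\]
Letting $\theta\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{density}]
Normalising $m_n$ gives the large deviation principle for the profile with rate function $\Phi-\min\Phi$. By contraction, the density has rate function $\varphi-\min\varphi$, where $\varphi(z)=\min\{\Phi(f)\colon f(1)=z\}$. It remains to compute $\varphi$ and to check that $\min\varphi=\log J$. We use that $\ell(\cdot,u)$ is convex, with minimum $\log(u(1-u))$ attained at $z=u$.

If $\lambda\ge\varrho$, then $\varphi(z)=\sup_u\ell(z,u)$ over $u\in[\varrho,\lambda]\cap(0,1)$. The lower bound follows from constant $F$ and Jensen's inequality, and the upper bound from linear $f$. The optimal $u$ is the point of $[\varrho,\lambda]$ nearest to $1-z$, which gives the stated formula. Clearly $\varphi\ge\log J$. If $z$ is the point of $[\varrho,\lambda]$ nearest to $\frac12$, the optimal $u$ is $z$ itself and $\varphi(z)=\log J$.

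If $\lambda<\varrho$, Jensen's inequality on $[0,y]$ and on $[y,1]$ shows that $\varphi$ is the convex envelope of $\min\{\ell(\cdot,\lambda),\ell(\cdot,\varrho)\}$. In particular $\min\varphi=\log J$. The line
\[z\mapsto z\log\big((1-\lambda)(1-\varrho)\big)+(1-z)\log(\lambda\varrho)\]
is tangent to $\ell(\cdot,\lambda)$ at $z_-=1-\varrho$ and to $\ell(\cdot,\varrho)$ at $z_+=1-\lambda$. This identifies the envelope.
\end{proof}

It was noted in \cite{GMZ} that the rate function on the half-line coincides with the one on the interval. By \eqref{Pg}, this reflects a relation between the measures themselves. If $\lambda<1$ and $\varrho>\frac12$, the first $n$ sites of the half-line and the interval of length $n$ with the same densities have laws that agree up to a bounded factor. If $\varrho=\frac12$, they agree up to a factor of order $n$, by \eqref{ghat}.

Our constants are not uniform as $q\to1$. The method therefore says nothing about the weakly asymmetric regime, where a different rate function is predicted~\cite{ED}. Nor does it address the process away from stationarity.

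\begin{thebibliography}{99}

\bibitem{BSG} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87 (2015), 593--636.

\bibitem{B} W.~Bryc. Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble. arXiv:2408.06535.

\bibitem{BW} W.~Bryc and J.~Weso{\l}owski. Asymmetric simple exclusion process with open boundaries and quadratic harnesses. \emph{J. Stat. Phys.} 167 (2017), 383--415.

\bibitem{BZ} W.~Bryc and P.~Zatitskii. A two-line representation of stationary measure for open TASEP. \emph{Electron. J. Probab.} 29 (2024), no.~199.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd edition, Springer, 1998.

\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26 (1993), 1493--1517.

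\bibitem{DLS} B.~Derrida, J.~L.~Lebowitz and E.~R.~Speer. Exact large deviation functional of a stationary open driven diffusive system: the asymmetric exclusion process. \emph{J. Stat. Phys.} 110 (2003), 775--810.

\bibitem{ED} C.~Enaud and B.~Derrida. Large deviation functional of the weakly asymmetric exclusion process. \emph{J. Stat. Phys.} 114 (2004), 537--562.

\bibitem{GMZ} H.~Gonz\'alez Duhart, P.~M\"orters and J.~Zimmer. The semi-infinite asymmetric exclusion process: large deviations via matrix products. arXiv:1411.3270.

\bibitem{G} S.~Grosskinsky. \emph{Phase transitions in nonequilibrium stochastic particle systems with local conservation laws}. PhD thesis, TU M\"unchen, 2004.

\bibitem{HY} M.~Hegde and Z.~Yang. Large deviation principle for the stationary measures of open asymmetric simple exclusion processes. arXiv:2412.12026.

\bibitem{L75} T.~M.~Liggett. Ergodic theorems for the asymmetric simple exclusion process. \emph{Trans. Amer. Math. Soc.} 213 (1975), 237--261.

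\bibitem{L76} T.~M.~Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{L85} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MS} K.~Mallick and S.~Sandow. Finite-dimensional representations of the quadratic algebra: applications to the exclusion process. \emph{J. Phys. A} 30 (1997), 4513--4526.

\bibitem{NS} E.~Nestoridi and D.~Schmid. Approximating the stationary distribution of the ASEP with open boundaries. \emph{Comm. Math. Phys.} 405 (2024), no.~176.

\bibitem{SW} T.~Sasamoto and L.~Williams. Combinatorics of the asymmetric exclusion process on a semi-infinite lattice. \emph{J. Comb.} 5 (2014), 419--434.

\bibitem{SY1} D.~Schmid and Z.~Yang. Sharp approximations for the stationary measures of the open ASEP I: The shock region. arXiv:2610.37639.

\bibitem{SY2} D.~Schmid and Z.~Yang. Sharp approximations for the stationary measures of the open ASEP II: The coexistence line. arXiv:2610.37636.

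\bibitem{SY3} D.~Schmid and Z.~Yang. Sharp approximations for the stationary measures of the open ASEP III: The fan region. arXiv:2610.37620.

\bibitem{Y} Z.~Yang. Limits of open ASEP stationary measures near a boundary. arXiv:2402.13675.

\end{thebibliography}

\end{document}
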